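\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Short Proof of the Square-Root Bound\\ for Circumscribing Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple polygon \textbf{circumscribes} a set of disjoint line segments if its vertices are precisely the segment endpoints and each segment is one of its edges or internal diagonals. Akitaya, Korman, Korten, Rudoy, Souvaine, and T\'oth showed that among any $n$ disjoint segments in general position, some $\Omega(\sqrt{n})$ can be circumscribed.

We give a short proof of this theorem, with the explicit bound $\sqrt{n/2}$. The polygon is an $x$-monotone polygon with some pockets cut out. Apart from basic facts about simple polygons, the proof uses only the Erd\H{o}s--Szekeres theorem on monotone subsequences.
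\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a finite set of pairwise disjoint line segments in the plane. Throughout, $S$ is in \textbf{general position}, meaning that no three endpoints are collinear. A \textbf{circumscribing polygon} for $S$ is a simple polygon that has the endpoints of $S$ as its vertex set, and has each segment of $S$ as an edge or an internal diagonal.

Mirzaian~\cite{Mirzaian92} showed that such a polygon exists when all segments touch the boundary of their convex hull. In general it need not exist, as examples by Urabe and Watanabe~\cite{UrabeW92} and Gr\"unbaum~\cite{Grunbaum94} show. One therefore looks for a large subset of $S$ that has a circumscribing polygon, ignoring the other segments. For $|S|=n$, Pach and Rivera-Campo~\cite{PachR98} found such a subset of size $\Omega(n^{1/3})$, and Akitaya et al.~\cite[Theorem~1]{AKKRST22} raised the bound to $\Omega(\sqrt n)$. We know of no better bound, and of no other proof of this one.

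The proof in~\cite{AKKRST22} selects groups of segments in disjoint vertical slabs, such that the segments in each group cross a vertical line in order of slope. Most of the work lies in building one polygon for many groups. Starting from the convex hull, an algorithm with four phases and four operations deforms a weakly simple polygon until it reaches a quarter of the selected segments. Ten invariants ensure that the repeated vertices can be removed at the end.

\smallskip\noindent\textbf{Our Results:}
We prove the bound $\sqrt{n/2}$ (Theorem~\ref{thm:main} in Section~\ref{sec:proof}). Two changes make the argument short.
\begin{itemize}
\item Within each group, we require the \emph{$x$-coordinates of the left endpoints} to be monotone, instead of the slopes. Up to a reflection, all left endpoints are then visible from above.
\item We start from an \emph{$x$-monotone polygon} through all endpoints visible from above or below, instead of the convex hull. This polygon already joins the groups, and misses only right endpoints. One pass through each group inserts them. No selected segment is discarded, and the polygon stays simple throughout this pass.
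\end{itemize}

\smallskip\noindent\textbf{Further Related Previous Work.}
Several ingredients come from earlier papers. Using monotone subsequences along a vertical stabbing line goes back to Pach and Rivera-Campo~\cite{PachR98}. Combining this with recursive halving is due to Akitaya et al.~\cite{AKKRST22}; Lemma~\ref{lem:select} is their selection step with a different sorting key, analyzed by induction. The detours in Lemma~\ref{lem:pockets}, which follow a segment and return along a convex arc, are the caps used by Mirzaian~\cite{Mirzaian92} and by Hoffmann and T\'oth~\cite{HoffmannT03} (\texttt{BuildCap} in~\cite{AKKRST22}). These papers also remove a repeated vertex by a shortcut, as we do for monotone paths in Lemma~\ref{lem:monotone}. We do not invoke any result from these papers. The NP-completeness theorems in~\cite{AKKRST22} are separate results, which we do not treat.

\section{Circumscribing a Large Subset}
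\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n\geq 2$ disjoint line segments in the plane in general position. Then some subset of at least $\sqrt{n/2}$ segments of $S$ has a circumscribing polygon.
\end{theorem}

We choose the subset in Section~\ref{ssec:select}, enclose it in a monotone polygon in Section~\ref{ssec:monotone}, and insert the missing endpoints in Section~\ref{ssec:pockets}.

\paragraph{Preliminaries.}
Rotate the plane so that the endpoints have distinct $x$-coordinates, and write $x(p)$ for the $x$-coordinate of a point $p$. A polygon \textbf{contains} a segment if the closed region it bounds does. By general position, a segment that joins two vertices of a simple polygon and is contained in it is an edge or an internal diagonal. So a simple polygon circumscribes a set $T\subseteq S$ as soon as it contains all segments of $T$ and its vertices are exactly their endpoints.

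A \textbf{chain} is an $x$-monotone polygonal path whose vertices are segment endpoints. In particular, each segment is a chain. We regard chains as graphs of functions. The words \textbf{below} and \textbf{above} compare heights over the common $x$-range, and allow equality unless we say ``strictly.''

\begin{observation}\label{obs:touch}
If one chain lies below another, then they meet only in common vertices and common edges.
\end{observation}
\begin{proof}
By general position, a common point that is a vertex of one chain is a vertex of both. Any other common point is interior to an edge of each chain. These two edges do not cross, so they are collinear, and hence equal.
\end{proof}

\subsection{Choosing the Segments}
\label{ssec:select}

A \textbf{stack} is a sequence of segments $s_1,\ldots,s_k$ whose relative interiors cross a vertical line in this order from bottom to top. As the segments are disjoint, $s_i$ lies strictly below $s_j$ for $i<j$. We write $s_i=a_ib_i$, where $a_i$ is the left endpoint. The stack is \textbf{rising} if $x(a_1)<\dots<x(a_k)$, and \textbf{falling} if $x(a_1)>\dots>x(a_k)$; see Fig.~\ref{fig:pockets}. A set of segments is \textbf{rising} (resp., \textbf{falling}) if it is a union of rising (resp., falling) stacks that lie in pairwise disjoint vertical slabs. Reflection in the $x$-axis exchanges the two notions.

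Let $r(S)$ and $f(S)$ be the maximum sizes of a rising and of a falling subset of $S$.

\begin{lemma}\label{lem:select}
If $|S|=n$, then $r(S)+f(S)\geq\sqrt{2n}$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take a vertical line with $n$ endpoints on each side. If it crosses $k$ segments, then exactly $m=(n-k)/2$ segments lie entirely on each side of it.

Suppose that $k\geq n/2$. The Erd\H{o}s--Szekeres theorem~\cite{ErdosS35} states that, in a sequence of $k$ distinct reals, the lengths of a longest increasing and a longest decreasing subsequence have product at least $k$. Apply it to the $x$-coordinates of the left endpoints of the $k$ crossed segments, listed from bottom to top. This gives $r(S)f(S)\geq k$, and so $r(S)+f(S)\geq 2\sqrt{k}\geq\sqrt{2n}$.

Otherwise $m>n/4$. The union of two rising sets on opposite sides of the line is rising, and the same holds for falling sets. By induction, $r(S)+f(S)\geq 2\sqrt{2m}>\sqrt{2n}$.
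\end{proof}

\subsection{A Monotone Polygon}
\label{ssec:monotone}

Let $T\subseteq S$ be any set of at least two segments, and disregard the segments outside $T$. An endpoint is \textbf{visible from above} (resp., \textbf{below}) if the open vertical ray going up (resp., down) from it meets no segment. It is \textbf{hidden} if it is visible from neither direction.

\begin{lemma}\label{lem:monotone}
There is a simple polygon $P$, formed by an upper chain $U$ and a lower chain $D$, that contains all segments of $T$ and whose vertices are exactly the endpoints that are not hidden. Moreover, all vertices of $D$ are visible from below.
\end{lemma}
\begin{proof}
Initially, let $U$ be the chain through all endpoints visible from above, and $D$ the chain through all endpoints visible from below. Both run from the leftmost to the rightmost endpoint.

We claim that all segments lie below $U$. Suppose that some point of a segment lies strictly above an edge $pq$ of $U$, and choose such a point $v$ at maximum vertical distance from $pq$. No such point is directly above $p$ or $q$, since these are visible from above. As the distance varies linearly along a segment, we may therefore take $v$ to be an endpoint. By maximality, $v$ is visible from above, so $p$ and $q$ are not consecutive on $U$, a contradiction. Symmetrically, all segments lie above $D$. Comparing the two chains at their vertices, we see that $D$ lies below $U$.

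Suppose that $U$ and $D$ share a vertex $v$ other than their two ends. If the slope of $U$ increases at $v$, delete $v$ from $U$ and join its two neighbors. This raises $U$. Otherwise the slope of $U$ decreases at $v$. Then so does the slope of $D$, which touches $U$ from below at $v$. In this case, delete $v$ from $D$. This lowers $D$. Either way, $v$ remains a vertex of one chain, $D$ remains below $U$, and all segments remain between them.

Repeat this step until the chains share only their two end vertices. They then have no common edge either, since otherwise all of $T$ would lie on that edge. By Observation~\ref{obs:touch}, they form a simple polygon.
\end{proof}

\subsection{Reaching the Hidden Endpoints}
\label{ssec:pockets}

\begin{figure}[htbp]
\centering
\newcommand{\stackcoords}{%
\coordinate (a1) at (-6,0); \coordinate (b1) at (7.5,-0.2);
\coordinate (a2) at (-5,0.9); \coordinate (b2) at (6,1.1);
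\coordinate (a3) at (-4,2.8); \coordinate (b3) at (0.5,2.9);
\coordinate (a4) at (-1.5,5); \coordinate (b4) at (3,1.4);
\coordinate (a5) at (-0.6,5.7); \coordinate (b5) at (6.8,3.2);}
\newcommand{\stacksegments}{%
\foreach \t in {1,...,5}{
\draw[orange,line width=1.5pt] (a\t)--(b\t);
\fill (a\t) circle (3.5pt); \fill (b\t) circle (3.5pt);
\node[above left,inner sep=1pt] at (a\t) {$a_{\t}$};}
\node[right] at (b1) {$b_1$}; \node[below] at (b2) {$b_2$};
\node[below] at (b3) {$b_3$}; \node[above right,inner sep=1pt] at (b4) {$b_4$};
\node[right] at (b5) {$b_5$};}
\begin{tikzpicture}[scale=0.49,font=\footnotesize]
\begin{scope}
\stackcoords
\draw[fill=black!12] (a1)--(a2)--(a3)--(a4)--(a5)--(b5)--(b1)--cycle;
\draw[dashed] (0,-0.8)--(0,6.4) node[right] {$\ell$};
\stacksegments
\end{scope}
\begin{scope}[xshift=16.3cm]
\stackcoords
\draw[fill=black!12] (a1)--(a2)--(b2)--(b4)--(a3)--(b3)--(a4)--(a5)--(b5)--(b1)--cycle;
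\draw[dotted] (a2)--(a3)--(a4);
\stacksegments
\node at (-2.6,1.7) {$K_2$}; \node at (-1.6,3.6) {$K_3$};
\end{scope}
\end{tikzpicture}
\caption{Left: a rising stack and its polygon $P$; the endpoints $b_2$, $b_3$, and $b_4$ are hidden. Right: removing the pockets $K_2$ and $K_3$ gives a circumscribing polygon. The index $4$ is skipped because $b_4$ is a vertex of $C_2=(a_3,b_4,b_2)$.}
\label{fig:pockets}
\end{figure}

\begin{lemma}\label{lem:pockets}
Every rising set $T$ of at least two segments has a circumscribing polygon.
\end{lemma}
\begin{proof}
Let $P$, $U$, and $D$ be given by Lemma~\ref{lem:monotone}. Consider one stack $s_1,\ldots,s_k$ of $T$, crossing a vertical line $\ell$. No other segment of $T$ enters its slab. All of $a_1,\ldots,a_k$ are visible from above, because higher segments start farther to the right. Also, $b_1$ is visible from below and $b_k$ from above. Hence every hidden endpoint in the stack is some $b_i$ with $1<i<k$.

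For such an $i$, both $a_i$ and $a_{i+1}$ lie strictly above $s_1$. So they are not vertices of $D$, and must be vertices of $U$. No endpoint has its $x$-coordinate between theirs, so $a_ia_{i+1}$ is an edge of $P$.

\paragraph{Detours.}
Let $b_i$ be hidden. Take the convex hull of $b_i$ and the parts of $s_{i+1},\ldots,s_k$ in the halfplane $x\leq x(b_i)$, and let $C_i$ be its lower boundary. Then $C_i$ runs from $a_{i+1}$ to $b_i$, it lies below $s_j$ for all $j>i$, and it lies strictly above $s_i$ except at $b_i$. Thus the \textbf{detour} $W_i=s_i\cup C_i$ is a simple path from $a_i$ to $a_{i+1}$. Together with the edge $a_ia_{i+1}$, it bounds a closed region $K_i$, the \textbf{pocket}. The floor of $K_i$ is $s_i$, and its ceiling is $a_ia_{i+1}$ followed by $C_i$. We need three properties.
\begin{enumerate}[label={\rm (P\arabic*)}]\itemsep 0pt
\item\label{P1} Every interior vertex of $C_i$ is a hidden endpoint $b_j$ with $j>i$.
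\item\label{P2} Apart from its two ends, $W_i$ lies in the interior of $P$.
\item\label{P3} No segment of $T$ meets $K_i\setminus W_i$.
\end{enumerate}

Since $b_i$ is hidden, some segment $s_t$ with $t>i$ passes over it, and so spans the whole $x$-range from $\ell$ to $b_i$. An interior vertex of $C_i$ is an endpoint of some $s_j$ with $j>i$. It is not a left endpoint, as $a_{i+2},\ldots,a_k$ lie strictly above $s_{i+1}$. So it is a right endpoint, to the right of $\ell$ and to the left of $b_i$. It thus lies strictly between $s_i$ and $s_t$, which proves~\ref{P1}.

The detour lies above $s_i$. It lies below $s_{i+1}$ between $a_{i+1}$ and $\ell$, below $s_t$ to the right of $\ell$, and on $s_i$ to the left of $a_{i+1}$. Hence it lies between $D$ and $U$. By~\ref{P1}, only its two ends are vertices of $P$, and they are not adjacent on $W_i$. Observation~\ref{obs:touch}, applied to the chains $s_i$ and $C_i$, now gives~\ref{P2}.

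Property~\ref{P3} holds because $s_1,\ldots,s_i$ lie below the floor $s_i$, while $s_{i+1},\ldots,s_k$ lie above $C_i$ and do not extend to the left of $a_{i+1}$.

\paragraph{Combining the Detours.}
Scan the indices $j$ of the hidden endpoints in increasing order, and \textbf{choose} $j$ unless $b_j$ is a vertex of $C_i$ for a previously chosen $i$. Then every hidden endpoint of the stack is a vertex of a chosen detour.

Let $i<j$ be chosen. A point of $K_i\cap K_j$ lies above $s_j$ and below $C_i$. Since $C_i$ lies below $s_j$, this point belongs to both $C_i$ and $s_j$. But $b_j$ is not a vertex of $C_i$, so by Observation~\ref{obs:touch} the point can only be $a_j$, a vertex of $P$. Pockets from different stacks lie in disjoint slabs. Therefore, the chosen pockets of all stacks meet one another only at vertices of $P$.

In every stack, replace the edge $a_ia_{i+1}$ of $P$ with $W_i$ for each chosen $i$. By~\ref{P2} and the previous paragraph, each replacement leaves a simple polygon, and removes exactly $K_i\setminus W_i$ from the closed region it bounds. By~\ref{P3}, the final polygon still contains all segments of $T$. Its vertices are exactly their endpoints, so it circumscribes $T$.
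\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a largest subset of $S$ that is rising or falling. After a reflection, we may assume that it is rising. Lemma~\ref{lem:select} gives $|T|\geq\sqrt{2n}/2=\sqrt{n/2}$. We also have $|T|\geq 2$, since any two segments either are separated by a vertical line or form a rising or falling stack. By Lemma~\ref{lem:pockets}, $T$ has a circumscribing polygon.
\end{proof}

\section{Conclusions}
\label{sec:con}

For a fixed vertical direction, the order of magnitude in Lemma~\ref{lem:select} is best possible. Indeed, a stack of $k^2$ horizontal segments can have left endpoints whose $x$-coordinates contain no monotone subsequence of length $k+1$. Our proof leaves the following questions open.
\begin{enumerate}
\item Can a constant fraction of any set of disjoint segments in general position be circumscribed? This question was raised in~\cite{AKKRST22}.
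\item Can the exponent $1/2$ be improved in the special case that one line crosses all segments?
\end{enumerate}

\end{document}
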